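\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\blacklozenge$\vspace{0.2cm}}

\begin{document}

\title{{\bf $\Z_3\times\Z_3$-colorings of cubic graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an abelian group $A$, an {\em $A$-coloring} of a cubic graph is a proper edge-coloring by nonzero elements of $A$ such that the three colors at each vertex sum to zero.
Which groups color all bridgeless cubic graphs has been known up to four exceptional groups: $\Z_4\times\Z_2$, $\Z_3\times\Z_3$, $\Z_{10}$, and $\Z_{11}$.
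M\'a\v{c}ajov\'a, Raspaud, and \v{S}koviera conjectured in 2005 that each of the four does.

In this paper, we prove their conjecture for $\Z_3\times\Z_3$.
More generally, we show that a cubic graph, with or without bridges, has a $\Z_3\times\Z_3$-coloring if and only if it has no bipartite end.
Consequently, a cubic graph that can be colored by some abelian group can be colored by $\Z_3\times\Z_3$.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian group.
An {\em $A$-coloring} of a loopless cubic (multi)graph assigns nonzero elements of $A$ to the edges so that, at every vertex, the three colors are distinct and their sum is zero.
For $A=\Z_2^2$, this is an ordinary proper $3$-edge-coloring.
For $A=\Z_2^3$, it is a nowhere-zero flow, which every bridgeless cubic graph has by a theorem of Jaeger~\cite{Jae79}.
In general, however, an $A$-coloring is not a flow, since the color of an edge is counted with the same sign at both of its endvertices.

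These colorings were studied by M\'a\v{c}ajov\'a, Raspaud, and \v{S}koviera~\cite{MacRasSko05} and by Kr\'al' et al.~\cite{KraEtal09}.
Every abelian group of order at least $12$ colors all bridgeless cubic graphs, and so does $\Z_2^3$, whereas $\Z_2^2$ and the cyclic groups of order less than $10$ do not.
The four remaining groups are called {\em exceptional}.

\begin{conjecture}[M\'a\v{c}ajov\'a, Raspaud, and \v{S}koviera~\cite{MacRasSko05}]
\label{con:exc}
Every bridgeless cubic graph has an $A$-coloring for each
$$
A\in\set{\Z_4\times\Z_2,\ \Z_3\times\Z_3,\ \Z_{10},\ \Z_{11}}.
$$
\end{conjecture}

Kr\'al' et al.~\cite{KraEtal09} showed that a cubic graph is colorable by all four exceptional groups if it can be colored using five lines of the Fano plane.
The existence of such a coloring is an open conjecture~\cite{MacSko05}, weaker than the Fan--Raspaud Conjecture.
Both would follow from the Petersen Coloring Conjecture, but that conjecture has recently been disproved~\cite{GoeEtal26,Put26}.
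Positive results cover special classes, e.g., graphs with oddness $2$~\cite{KaiRas10,MacSko14}, claw-free graphs~\cite{Zer26}, and some families of snarks~\cite{SedSkr24}.
To our knowledge, Conjecture~\ref{con:exc} has not been decided for any of the four groups.

In this paper, we settle it for $\Z_3\times\Z_3$.
In fact, we determine all cubic graphs colorable by this group.
A {\em bipartite end} is a graph obtained from a connected bipartite cubic graph by subdividing one edge once, and a cubic graph {\em has a bipartite end} if it contains one as a subgraph.
The third edge at the subdividing vertex is then a bridge.

\begin{theorem}
\label{thm:main}
A loopless cubic graph has a $\Z_3\times\Z_3$-coloring if and only if it has no bipartite end.
In particular, every bridgeless cubic graph has a $\Z_3\times\Z_3$-coloring.
\end{theorem}

A bipartite end is an obstruction for every abelian group (Lemma~\ref{lem:end}), so we also obtain the following.

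\begin{corollary}
\label{cor:univ}
If a loopless cubic graph has an $A$-coloring for some abelian group $A$, then it has a $\Z_3\times\Z_3$-coloring.
\end{corollary}

The zero-sum triples of distinct elements of $\Z_3\times\Z_3$ are the lines of the affine plane $AG(2,3)$.
Holroyd and \v{S}koviera~\cite{HolSko04} proved that this plane colors every bridgeless cubic graph when all nine points are available, and they identified bipartite ends as an obstruction to affine colorings; see~\cite{KraMacPorSer10} for further results on graphs with bridges.
Theorem~\ref{thm:main} says that there is no other obstruction, even if only the eight points and eight lines avoiding the origin, i.e., the M\"obius--Kantor configuration, may be used.

Our starting point is the method by which Fabrici, Lu\v{z}ar, Sot\'ak, and \v{S}vecov\'a~\cite{FabLuzSotSve25}, building on~\cite{MazMkr20}, constructed normal $6$-edge-colorings of graphs with oddness $2$.
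They link the two odd cycles of a $2$-factor by two paths, found after contracting the even cycles.
The matching edges on the paths get a special role, and the colors are then propagated around each cycle.
We link an arbitrary number of odd cycles in two edge-disjoint ways, using two spanning trees of the contracted graph as in Jaeger's work~\cite{Jae79}.
The first linkage is a forest, along which the colorings of the cycles can be adjusted one at a time.
The second lies in a connected Eulerian graph, along which we propagate signs, reversing them once at each cycle that needs it.
For graphs with bridges, we sometimes split this Eulerian graph into two closed trails of prescribed parity, an idea taken from M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MacSko17}.

\section{Preliminaries}
\label{sec:prel}

Here we fix the notation and prove the lemmas used in Section~\ref{sec:main}.

Graphs are finite and may have parallel edges.
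Loops appear only in graphs obtained by contracting a $2$-factor, and a loop contributes $2$ to the degree.
By a {\em $k$-vertex} we mean a vertex of degree $k$.
A graph is {\em Eulerian} if it is connected and all its degrees are even.

We regard $\Gamma=\Z_3\times\Z_3$ as a vector space over $\Z_3$.
Two nonzero vectors $\alpha,\beta\in\Gamma$ are linearly dependent exactly when $\beta=\pm\alpha$.
Hence three vectors with sum zero are distinct and nonzero if and only if some two of them, and then any two of them, are linearly independent.
We may therefore extend the definition of a $\Gamma$-coloring to graphs with $2$-vertices and $3$-vertices as follows: any two edges at a common vertex have linearly independent colors, and the colors at every $3$-vertex sum to zero.
A graph with such a coloring is {\em colorable}.

Composing a $\Gamma$-coloring with an automorphism of $\Gamma$ gives another $\Gamma$-coloring.
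We will often use that an automorphism can map any nonzero vector to any other, and any ordered basis to any other.

The first lemma is the observation of Holroyd and \v{S}koviera~\cite{HolSko04} mentioned above.

\begin{lemma}[Bipartite End Lemma]
\label{lem:end}
A cubic graph with a bipartite end has no $A$-coloring for any abelian group $A$.
\end{lemma}

\begin{proof}
Let the end arise from a cubic graph with bipartition $(U,W)$ by subdividing an edge $uw$, where $u\in U$ and $w\in W$, with a vertex $x$.
Suppose that $\varphi$ is an $A$-coloring.
Add the zero-sum conditions at the vertices of $U$ and subtract those at the vertices of $W$.
All that remains is $\varphi(ux)-\varphi(wx)=0$, so $\varphi$ is not proper at $x$.
\end{proof}

We call a loopless graph {\em near-cubic} if it is $2$-edge-connected and all its vertices have degree $3$, except for at most one $2$-vertex.
For a near-cubic graph $G$, let $G^-$ be the cubic graph obtained by suppressing the $2$-vertex, with $G^-=G$ if there is none.
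The graph $G^-$ is $2$-edge-connected and hence loopless.

\begin{lemma}[Bridge Reduction Lemma]
\label{lem:bridge}
Suppose that every near-cubic graph that is not a bipartite end is colorable.
Then every loopless cubic graph with no bipartite end is colorable.
\end{lemma}

\begin{proof}
Let $G$ be such a cubic graph; we may assume that it is connected.
Call the components left after deleting all bridges the {\em pieces} of $G$.
A piece is either a single vertex or a $2$-edge-connected graph with degrees $2$ and $3$.

Consider a piece $P$ of the latter kind.
If it has at most one $2$-vertex, then it is colorable by the assumption.
Otherwise, partition its $2$-vertices into pairs and at most one triple.
Join each pair by a new edge, and join the vertices of the triple to a new vertex.
The result is a $2$-edge-connected cubic graph, which is colorable by the assumption, and its coloring restricts to a coloring of $P$.

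Thus every piece can be colored together with its incident bridges.
Indeed, a bridge at a $2$-vertex with colors $\alpha,\beta$ receives $-\alpha-\beta$, and at a single-vertex piece we use $(1,0)$, $(0,1)$, and $(2,2)$.
The pieces and bridges form a tree.
Root it, and process the pieces away from the root, applying to each an automorphism that makes it agree with its parent on their common bridge.
This yields a coloring of $G$.
\end{proof}

For a $2$-factor $F$ of $G$, let $G/F$ be the graph whose vertices are the cycles of $F$ and whose edges are the edges of $G$ outside $F$.
Chords of the cycles become loops.
The next lemma is standard (cf.~\cite{Jae79,KaiKraNor06}), and we recall its proof.

\begin{lemma}[$2$-Factor Lemma]
\label{lem:factor}
Let $e$ be an edge of a $3$-edge-connected cubic graph $G$.
Then $G$ has a $2$-factor $F$ containing $e$ such that, for $H=G/F$,
\begin{itemize}
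\item[(a)] every edge-cut of $H$ has at least four edges, and
\item[(b)] there is a forest $J\subseteq E(H)$ such that $H\setminus J$ is Eulerian.
\end{itemize}
\end{lemma}

\begin{proof}
Edmonds' theorem~\cite{Edm65} states that a nonnegative edge-weighting is a convex combination of perfect matchings if the weight at each vertex is $1$ and the weight leaving each odd set of vertices is at least $1$.
In a cubic graph, the size of an edge-cut has the same parity as the size of either side.
So the theorem applies to the constant weighting $1/3$.
Each perfect matching meets each $3$-edge-cut, and the matchings in the combination meet it once on average.
Hence each of them meets it exactly once.
One of them, say $M$, avoids $e$.
Let $F$ be the complementary $2$-factor.
An edge-cut of $H$ is an edge-cut of $G$ contained in $M$, and (a) follows.

By the theorem of Nash-Williams~\cite{Nas61} and Tutte~\cite{Tut61}, a graph satisfying (a) has two edge-disjoint spanning trees $T_1$ and $T_2$ (both are trivial if $H$ has one vertex).
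Pair up the vertices of odd degree in $H$, and let $J$ be the symmetric difference of the paths of $T_1$ joining the pairs.
Then $J$ is a forest, all degrees in $H\setminus J$ are even, and $H\setminus J$ contains $T_2$.
\end{proof}

\begin{lemma}[Two Trails Lemma]
\label{lem:trails}
Let $K$ be an Eulerian graph, $w\in V(K)$, and $U\subseteq V(K)\setminus\set{w}$.
If $K$ has four edge-disjoint paths from $w$ to $U$, then $E(K)$ can be partitioned into two closed trails, each containing $w$ and a vertex of $U$.
\end{lemma}

\begin{proof}
Let the paths end at $z_1,\dots,z_4$, and let $K'$ be obtained from $K$ by deleting their edges.
A vertex has odd degree in $K'$ exactly when it appears an odd number of times among $z_1,\dots,z_4$.
Every component of a graph has an even number of vertices of odd degree.
So, after relabeling, $K'$ has a path from $z_1$ to $z_2$, and after deleting its edges there is still a path from $z_3$ to $z_4$; either path may be trivial.
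Together with the four given paths, they form two edge-disjoint closed trails containing $w$ and meeting $U$.

The remaining edges induce Eulerian components.
As $K$ is connected, each component meets one of the two trails, and we splice an Euler tour of the component into that trail.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:end} and~\ref{lem:bridge}, it suffices to show that every near-cubic graph other than a bipartite end is colorable.
Let $G$ be a counterexample to this statement with the fewest vertices.
If $G$ has a $2$-vertex, we denote it by $x$, and we denote by $e$ the edge of $G^-$ that it subdivides.
Otherwise, $e$ is an arbitrary edge.

We begin with the connectivity of $G$.

\begin{claim}
\label{cl:2cut}
The graph $G^-$ is $3$-edge-connected.
\end{claim}

\begin{proofclaim}
Suppose that $G^-$ has a $2$-edge-cut.
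Let $X$ be a side of it that does not contain both endvertices of $e$, and let $Y=V(G)\setminus X$.
Then $|X|,|Y|\ge2$, and $G$ has exactly two edges $u_1v_1$ and $u_2v_2$ with $u_i\in X$ and $v_i\in Y$.
They do not share the vertex $x$, by the choice of $X$.
They do not share a $3$-vertex either, since its third edge would be a bridge.
Therefore,
$$
G_1=G[X]+u_1u_2 \qquad\text{and}\qquad G_2=G[Y]+v_1v_2
$$
are near-cubic graphs smaller than $G$.
The graph $G_1$ is cubic, and thus colorable by minimality.
If $G_2$ is colorable as well, then we may assume that $u_1u_2$ and $v_1v_2$ have the same color.
Giving this color to $u_1v_1$ and $u_2v_2$ colors $G$, a contradiction.

So $G_2$ is a bipartite end; in particular, $x$ exists.
The graph $G^-$ is obtained from $G_1$ and $G_2^-$ by deleting one edge from each and joining the endvertices of one deleted edge to those of the other.
This operation preserves bipartiteness, and $G^-$ is not bipartite.
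Hence $G_1$ is not bipartite.

Let $G_1'$ be obtained from $G$ by contracting $Y$ to a $2$-vertex.
It is $G_1$ with one edge subdivided, so it is not a bipartite end.
Let $G_2'$ be the cubic graph obtained from $G$ by contracting $X$ to a vertex $z$ and adding an edge $zx$.
Both graphs are near-cubic and smaller than $G$, so both are colorable.
In each coloring, the colors of the two cut edges form a basis of $\Gamma$.
After applying an automorphism, the colorings agree on these edges, and together they color $G$, a contradiction.
\end{proofclaim}

Apply Lemma~\ref{lem:factor} to $G^-$ and $e$ to obtain $F$, $H$, and $J$.
Since $F$ contains $e$, we view it as a $2$-factor of $G$.
Let $M=E(G)\setminus E(F)$ and $R=M\setminus J$.
We call a vertex of $G$ {\em switching} if it is incident with an edge of $R$, and {\em plain} otherwise.
The plain vertices are thus the endvertices of the edges of $J$ and, if it exists, the vertex $x$.
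Since $H\setminus J$ is Eulerian and $R\neq\emptyset$, every cycle of $F$ has a positive even number of switching vertices.

Orient each cycle of $F$ cyclically.
For a vertex $v$, let $v^-$ and $v^+$ be the edges of $F$ entering and leaving $v$, respectively.
We will color each edge $f$ of $F$ with a vector $s(f)\cdot(1,b(f))$, where $s(f)\in\set{1,-1}$ and $b(f)\in\Z_3$.
We first choose the signs.

\begin{claim}
\label{cl:signs}
There is a map $s\colon E(F)\to\set{1,-1}$ such that
\begin{itemize}
\item[(S1)] $s(v^+)=-s(v^-)$ if $v$ is switching, and $s(v^+)=s(v^-)$ if $v$ is plain;
\item[(S2)] $s(u^+)=s(v^+)$ for every edge $uv\in J$.
\end{itemize}
\end{claim}

\begin{proofclaim}
Each cycle has an even number of switching vertices, so (S1) can be satisfied.
It stays satisfied when all signs on one cycle are changed.
Root each component of the forest $J$ in $H$, and process the cycles away from the roots.
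If the edge of $J$ joining a cycle to its parent violates (S2), change all signs on that cycle.
\end{proofclaim}

Fix such a map, and write $\sigma(v)=s(v^+)$.
For $uv\in R$, put
$$
\eta(uv)=-\sigma(u)\sigma(v),
$$
and for a subgraph or a trail $W$ of $H\setminus J$, let $\eta(W)$ be the product of $\eta$ over its edges.
By (S1), the values of $\sigma$ alternate on the switching vertices of each cycle.
Hence exactly $|R|$ of the $2|R|$ switching vertices have $\sigma=-1$, and so
\begin{equation}
\label{eq:total}
\eta(H\setminus J)=(-1)^{|R|}(-1)^{|R|}=1.
\end{equation}

Next, we choose the amount $\delta(v)\in\set{1,-1}$ by which $b$ changes at a vertex $v$.
We do this along closed trails.
A closed trail $W$ of $H\setminus J$ is a sequence $u_1v_1,\dots,u_kv_k$ of distinct edges of $R$ such that $v_i$ and $u_{i+1}$ lie on the same cycle of $F$ for every $i$ (indices modulo $k$).
We call the pair $\set{v_i,u_{i+1}}$ a {\em passage} of $W$ at that cycle.
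Since $R$ is a matching, the passages partition the $2k$ vertices $u_1,v_1,\dots,u_k,v_k$.

\begin{claim}
\label{cl:trail}
Suppose that $t$ passages of $W$ are marked, where $(-1)^t=\eta(W)$.
Then there is a map $\delta\colon\set{u_1,v_1,\dots,u_k,v_k}\to\set{1,-1}$ such that $\sigma(u_i)\delta(u_i)=\sigma(v_i)\delta(v_i)$ for every $i$, and the two values of $\delta$ on a passage are equal if it is marked and opposite otherwise.
The map $-\delta$ has the same properties.
\end{claim}

\begin{proofclaim}
Set $\delta(u_1)=1$ and follow the trail.
The conditions force $\delta(v_i)=-\eta(u_iv_i)\delta(u_i)$.
They then force $\delta(u_{i+1})=\eta(u_iv_i)\delta(u_i)$ if the passage $\set{v_i,u_{i+1}}$ is unmarked, and the opposite value if it is marked.
We therefore return to $u_1$ with the value $(-1)^t\eta(W)=1$, as required.
The last statement is clear.
\end{proofclaim}

The following claim is the main step of the proof.

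\begin{claim}
\label{cl:steps}
There is a map $\delta\colon V(G)\to\set{1,-1}$ such that
\begin{itemize}
\item[(D1)] $\sigma(u)\delta(u)=\sigma(v)\delta(v)$ for every edge $uv\in R$;
\item[(D2)] $\sum_{v\in V(C)}\delta(v)\equiv0\pmod 3$ for every cycle $C$ of $F$.
\end{itemize}
\end{claim}

\begin{proofclaim}
For a cycle $C$ of $F$, let $p(C)$ be the number of its plain vertices, and let $D(C)$ be the sum of $\delta$ over its switching vertices.
Condition (D1) does not involve plain vertices.
One plain vertex can contribute either nonzero residue modulo $3$, and two or more can contribute any residue.
So it suffices to define $\delta$ on the switching vertices in such a way that (D1) holds and
\begin{equation}
\label{eq:goal}
D(C)=0 \ \text{ if } p(C)=0, \qquad\quad D(C)\not\equiv0 \!\!\pmod 3 \ \text{ if } p(C)=1.
\end{equation}
When $\delta$ is given by Claim~\ref{cl:trail}, an unmarked passage at $C$ contributes $0$ to $D(C)$, and a marked one contributes $2$ or $-2$.
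Let $Q$ be the set of cycles $C$ with $p(C)=1$.
We distinguish two cases.

\medskip
\noindent{\bf Case 1:}\quad
{\em $|Q|$ is even, or some cycle has at least two plain vertices.}

Let $W$ be an Euler tour of $H\setminus J$.
Mark one passage at each cycle of $Q$.
If $|Q|$ is odd, also mark one passage at one cycle with at least two plain vertices.
The number of marked passages is even, and $\eta(W)=1$ by~\eqref{eq:total}.
Hence Claim~\ref{cl:trail} applies, and the resulting map satisfies (D1) and~\eqref{eq:goal}.

Note that a cubic graph $G$ always falls under this case, since it has $2|J|$ plain vertices.

\medskip
\noindent{\bf Case 2:}\quad
{\em $|Q|$ is odd, and every cycle has at most one plain vertex.}

Now $x$ exists.
We will find a cycle $C^*\in Q$, a partition of $R$ into two closed trails $W_1$ and $W_2$, and a marking of their passages such that
\begin{itemize}
\item[(i)] at $C^*$, exactly one passage of each trail is marked;
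\item[(ii)] exactly one passage is marked at each other cycle of $Q$, and none at the cycles outside $Q$;
\item[(iii)] the number $t_1$ of marked passages of $W_1$ satisfies $(-1)^{t_1}=\eta(W_1)$.
\end{itemize}
Let us first see that this is enough.
The total number of marked passages is $|Q|+1$, which is even, and $\eta(W_1)=\eta(W_2)$ by~\eqref{eq:total}.
So Claim~\ref{cl:trail} applies to both trails.
Replacing $\delta$ by $-\delta$ on $W_2$ if necessary, we make the two marked passages at $C^*$ contribute equally.
Then $D(C^*)=\pm4$, while $D(C)=\pm2$ for the other cycles of $Q$ and $D(C)=0$ for the cycles outside $Q$.
This gives~\eqref{eq:goal}.

\medskip
\noindent{\bf Case 2.1:}\quad
{\em $J\ne\emptyset$.}

We show that two cycles of $Q$ are joined by four edge-disjoint paths in $H\setminus J$.
For a nonempty proper subset $X$ of $V(H)$, let $d(X)$ be the number of edges of $R$ leaving $X$.
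This number is positive and even.
If it is never $2$, then, by Menger's theorem, we can take the two cycles joined by any edge of $J$.

Otherwise, let $X$ be an inclusion-minimal set with $d(X)=2$.
By Lemma~\ref{lem:factor}(a), at least two edges of $J$ leave $X$.
No cycle has two plain vertices, so $X$ contains two distinct cycles of $Q$.
Suppose that a set $Y$ with $d(Y)=2$ contains exactly one of these two.
Replacing $Y$ by its complement if necessary, we may assume that $X\cup Y\ne V(H)$.
Then
$$
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)=4,
$$
and so $d(X\cap Y)=2$, contrary to the minimality of $X$.
Hence there is no such $Y$, and Menger's theorem again provides the four paths.

Call the two cycles $C^*$ and $C'$.
By Lemma~\ref{lem:trails}, $R$ splits into closed trails $W_1$ and $W_2$, each visiting both $C^*$ and $C'$.
At the cycles of $Q\setminus\set{C'}$, mark passages as prescribed by (i) and (ii).
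At $C'$, we are free to mark a passage of either trail, and one of the two choices gives (iii).

\medskip
\noindent{\bf Case 2.2:}\quad
{\em $J=\emptyset$.}

In this case, $H$ is Eulerian, $x$ is the only plain vertex, and $Q$ consists of the cycle $C^*$ containing $x$.
We need a partition of $E(H)$ into two closed trails through $C^*$ with $\eta(W_1)=\eta(W_2)=-1$.

Suppose first that $\eta(Z)=1$ for every cycle $Z$ of $H$, including loops.
Then there is a map $\lambda\colon V(H)\to\set{1,-1}$ with $\eta(uv)=\lambda(C_u)\lambda(C_v)$ for all $uv\in M$, where $C_v$ denotes the cycle of $F$ containing $v$.
(Define $\lambda$ along a spanning tree, and use the fundamental cycles for the other edges.)
The map $v\mapsto\lambda(C_v)\sigma(v)$ takes opposite values at the endvertices of each edge of $M$, by the definition of $\eta$.
It also alternates along each cycle of $F$ in $G^-$, since all vertices of $G^-$ are switching.
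Thus $G^-$ is bipartite and $G$ is a bipartite end, a contradiction.

So $H$ has a cycle $Z$ with $\eta(Z)=-1$.
By~\eqref{eq:total}, some component $K_1$ of $H\setminus E(Z)$ has $\eta(K_1)=-1$.
Every component of $H\setminus E(Z)$ is Eulerian and meets $Z$.
Hence the edges outside $K_1$ form an Eulerian graph $K_2$, and $\eta(K_2)=-1$.
If both $K_1$ and $K_2$ contain $C^*$, then we take their Euler tours.

Otherwise, exchanging the names if necessary, assume that $C^*$ lies in $K_1$ but not in $K_2$.
By Lemma~\ref{lem:factor}(a) and Menger's theorem, $H$ has four edge-disjoint paths from $C^*$ to $V(K_2)$.
Stopped at their first vertices in $K_2$, they lie in $K_1$.
By Lemma~\ref{lem:trails}, $E(K_1)$ splits into two closed trails through $C^*$, both meeting $K_2$.
Since $\eta(K_1)=-1$, one of them has $\eta=-1$ and the other has $\eta=1$.
Splicing an Euler tour of $K_2$ into the latter gives the required trails.
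\end{proofclaim}

\bigskip
We are now ready to color $G$.
From here on, we regard the values of $s$, $\sigma$, and $\delta$ as elements of $\Z_3$.
By (D2), there is a map $b\colon E(F)\to\Z_3$ with
$$
b(v^+)-b(v^-)=\delta(v) \qquad\text{for every vertex } v.
$$
Put $c(v)=-b(v^-)-b(v^+)$.
Adding a constant $a$ to $b$ on one cycle preserves the differences above, and it changes $c$ by $-2a=a$ at every vertex of that cycle.
Therefore, processing the forest $J$ away from its roots as in Claim~\ref{cl:signs}, we may assume that
\begin{equation}
\label{eq:match}
c(u)=c(v) \qquad\text{for every edge } uv\in J.
\end{equation}
Define
$$
\varphi(f)=
\begin{cases}
s(f)\cdot(1,b(f)) & \text{if } f\in E(F),\\[2pt]
(0,-\sigma(v)\delta(v)) & \text{if } f=uv\in R,\\[2pt]
\sigma(v)\cdot(1,c(v)) & \text{if } f=uv\in J.
\end{cases}
$$
The color of an edge of $M$ does not depend on which endvertex is called $v$.
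For $R$, this follows from (D1), and for $J$, from (S2) and~\eqref{eq:match}.

Finally, we check the conditions at a vertex $v$.
The vectors $\varphi(v^-)$ and $\varphi(v^+)$ have determinant $\pm\delta(v)\ne0$, so they are linearly independent.
For $v=x$, nothing more is needed.
If $v$ is switching, then (S1) gives
$$
\varphi(v^-)+\varphi(v^+)=\sigma(v)\cdot\big(0,\,b(v^+)-b(v^-)\big)=(0,\sigma(v)\delta(v)).
$$
If $v$ is a plain $3$-vertex, then (S1) gives
$$
\varphi(v^-)+\varphi(v^+)=\sigma(v)\cdot\big(2,\,b(v^-)+b(v^+)\big)=-\sigma(v)\cdot(1,c(v)).
$$
In both cases, the three colors at $v$ sum to zero.
Since two of them are linearly independent, any two of them are.
Thus $\varphi$ is a $\Gamma$-coloring of $G$, and this contradiction proves the theorem.
\end{proof}

\section{Conclusion}

We have shown that $\Z_3\times\Z_3$ colors every cubic graph that any abelian group colors.
No other abelian group of order at most $9$ has this property.
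The cyclic ones and $\Z_2^2$ already fail on some bridgeless graphs.
A coloring by $\Z_2^3$ or $\Z_4\times\Z_2$ yields a nowhere-zero $\Z_2^3$-flow~\cite{KraEtal09}, so these two groups color no graph with a bridge.
On the other hand, Theorem~\ref{thm:main} applies to two copies of $K_4$, each with one edge subdivided, joined by a bridge.

Conjecture~\ref{con:exc} remains open for $\Z_4\times\Z_2$, $\Z_{10}$, and $\Z_{11}$.
Our argument relies on the fact that the coloring of each cycle can be negated or shifted independently of the other cycles, without making it improper.
This is what removes all constraints along the forest $J$, and we do not know a substitute for it in the three remaining groups.
The case of $\Z_4\times\Z_2$ is equivalent to coloring with five lines of the Fano plane and implies the other two~\cite{KraEtal09}, so $\Z_{10}$ and $\Z_{11}$ are the natural cases to try next.

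\end{document}
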